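# Root's integral equation for arbitrary measures: uniqueness, a spurious solution, and a convergent scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gassiat, Mijatović and Oberhauser showed that Root's barrier solves a nonlinear integral equation when the target law has no atoms. They obtained uniqueness when the barrier is continuous. We characterise Root's barrier by an integral equation for every pair of laws in convex order. For every atom-free target, the original equation has exactly one solution among regular barrier functions with the intermediate value property. Without this property uniqueness fails, even for a bounded positive density. We also solve the equation for all compactly supported targets, by a scheme whose rate is optimal up to a logarithm, and extend the equation to dimensions $d\ge3$.

## 1. Introduction

### Setting

Let $\nu,\mu$ be integrable probability measures on $\mathbb R$, with $\nu\preceq\mu$ in convex order. Put
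$$\Phi_\mu(x)=\int|x-y|\,\mu(dy),\qquad U=\Phi_\mu-\Phi_\nu\ge0 .$$
Let $B$ be a Brownian motion with $B_0\sim\nu$ and local times $L^x_t$.

A *barrier function* is a lower semicontinuous $r:\mathbb R\to[0,\infty]$ with $r\not\equiv\infty$. Its *barrier* is the closed set $R(r)=\{(t,x)\in\mathbb R^2:t\ge r(x)\}$. It is *regular* if $r=0$ on $\{U=0\}$.

We use Root's theorem [R] in the following general form ([GOR]; [COT, Section 2]; see also [CW]). There is a regular barrier $R^*=R(r^*)$ such that, for $\tau=\inf\{t\ge0:(t,B_t)\in R^*\}$, we have $B_\tau\sim\mu$, the process $(B_{t\wedge\tau})$ is uniformly integrable, and
$$R^*=\{(t,x):t\ge0,\ \mathbb E|B_{t\wedge\tau}-x|=\Phi_\mu(x)\}.\tag{1}$$
Write $\theta^*$ for the law of $(\tau,B_\tau)$.

Let $p$ be the heat kernel and $g(t,x)=\int_0^tp(s,x)\,ds$, both set to $0$ for $t\le0$. For a finite measure $\theta$ on $[0,\infty)\times\mathbb R$ define
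$$w_\theta(t,x)=U(x)-\int g(t,x-y)\,\nu(dy)+\int g(t-s,x-y)\,\theta(ds,dy).$$
For Borel $r:\mathbb R\to[0,\infty]$, let $\theta_r$ be the image of $\mu|_{\{r<\infty\}}$ under $y\mapsto(r(y),y)$, and put $w_r=w_{\theta_r}$. We say that $r\not\equiv\infty$ solves (E) if, whenever $r(x)<\infty$, we have $w_r(r(x),x)=0$, that is,
$$U(x)=\int g(r(x),x-y)\,\nu(dy)-\int g(r(x)-r(y),x-y)\,\mu(dy).\tag{E}$$

### Previous results

For $\nu=\delta_0$ and atom-free $\mu$, Gassiat, Mijatović and Oberhauser proved that $r^*$ solves (E) [GMO, Theorem 2]. If $r^*$ is continuous, it is the only regular continuous solution [GMO, Corollary 2]. Their Remark 6 leaves discontinuous barriers open, such as that of the Cantor law.

Bayraktar and Bernhardt [BB] proved, for general $\nu$, that $r^*$ is finite and continuous at each point where $\mu$ has no atom and its absolutely continuous part is locally bounded away from zero. They also constructed a density for which $r^*$ is discontinuous.

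De Angelis and Kitapbayev [DK] proved uniqueness for the analogous equation for Rost's barrier, with atom-free targets. They use a monotonicity which Root's barrier lacks. They also note that (E) had been solved numerically only for symmetric monotone barriers. Schemes based on the obstacle problem appear in [GOR, GOZ]. We know of no rate of convergence for the law of $(\tau,B_\tau)$.

### New results

The first theorem makes no further assumption on $(\nu,\mu)$. Boundaries are taken in $\mathbb R^2$.

**Theorem 1.** Let $r$ be a regular barrier function, and let $\theta$ be a measure carried by $\partial R(r)$ with space marginal $\mu$. Then
$$w_\theta=0\quad\text{on }\partial R(r)$$
if and only if $(r,\theta)=(r^*,\theta^*)$. Moreover, $\theta^*$ and $\theta_{r^*}$ agree outside the lines $[0,\infty)\times\{x\}$ with $\mu(\{x\})>0$.

Thus each atom adds one unknown, the distribution of its mass in time. The next theorem concerns (E) itself. Say that $r$ satisfies (F) at $x$ if $r(x)$ is the *first* root of the equation:
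$$r(x)=\inf\{t\ge0:w_r(t,x)=0\}.\tag{F}$$

**Theorem 2.** Let $\mu$ be atom-free.

(a) The function $r^*$ solves (E), satisfies (F) everywhere, and has the intermediate value property.

(b) If a Borel solution $r$ of (E) has the intermediate value property, then $r=r^*$ $\mu$-a.e., and its lower semicontinuous envelope equals $r^*$ on $\{U>0\}$. In particular, $r^*$ is the only such solution among regular barrier functions.

(c) If a Borel function $r$ satisfies (F) $\mu$-a.e., then $r(x)=r^*(x)$ at every $x$ where it satisfies (F).

Some selection condition, as in (b) or (c), is necessary.

**Theorem 3.** Let $\nu=\delta_0$. There is a centred $\mu$, with a density that is bounded and locally bounded away from zero, such that (E) is solved by a finite regular barrier function $r$ with $\mu(r\ne r^*)>0$.

The scheme in the next theorem solves a discrete version of (F), one node at a time.

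**Theorem 4.** Let $\mu$ be carried by an interval of length $D$, and let $n\ge1$. The scheme of Section 5 produces a law on at most $3n$ points. It is the law of a pair $(T,X)$, defined on the same space as $B$, with
$$\mathbb E\big[|T-\tau|+|X-B_\tau|^2\big]\le 40D^2\,\frac{\log_2(4n)}{n}.$$
In general, no law on $3n$ points achieves an error $o(1/n)$.

Section 6 extends (E) and Theorem 2(c) to bounded densities on $\mathbb R^d$, $d\ge3$. This addresses a question in [GMO, Section 6].

We do not use the uniqueness proof of [GMO]. That proof obtains $w_r\ge0$ on $\{t<r(x)\}$ by comparison. However, $w_r$ is a subsolution there, so a lower bound needs a further argument. Ours is a space-time version of the classical energy principle of potential theory.

## 2. Preliminaries

Let $H=\partial_t-\frac12\Delta$, acting on distributions in $\{t>0\}$. Let $\bar\theta$ be the measure $\theta([0,t]\times dx)\,dt$. If a barrier carries $\theta$, it also carries $\bar\theta$.

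The function $w_\theta$ is continuous and equals $U$ at $t=0$. It tends to $0$ as $|x|\to\infty$, locally uniformly in $t$. Since $\frac12\Phi_\mu''=\mu$,
$$Hw_\theta=\bar\theta-\mu(dx)\,dt,\qquad Hw_r=-\mathbf 1_{\{t<r(x)\}}\,\mu(dx)\,dt.\tag{2}$$

For a finite stopping time $\sigma$, let $\theta^\sigma$ be the law of $(\sigma,B_\sigma)$. The strong Markov property and Tanaka's formula give, as in [GMO],
$$w_{\theta^\sigma}(t,x)=U(x)-\mathbb EL^x_{t\wedge\sigma}=\Phi_\mu(x)-\mathbb E|B_{t\wedge\sigma}-x|.\tag{3}$$
Put $w^*=w_{\theta^*}$. By uniform integrability and (1),
$$w^*(t,x)=\mathbb E[L^x_\tau-L^x_{t\wedge\tau}]\ge0,\qquad R^*=\{w^*=0\}.$$

Path continuity gives the following confinement property (compare [BB, Lemma 2.1]).

**(C)** On $\{\tau>t\}$, the path $(B_s)_{t\le s<\tau}$ stays in one component $I$ of the open set $\{r^*>t\}$. If also $r^*(B_\tau)\le t$, then $B_\tau\in\partial I$.

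**Lemma 1 (maximum principle).** Let $v$ be continuous on $[0,\infty)\times\mathbb R^d$, with $v(0,\cdot)\le0$. Suppose that $v^+\to0$ as $|x|\to\infty$, locally uniformly in $t$, and that $Hv\le0$ on $\{v>0\}$. Then $v\le0$.

*Proof.* Otherwise, for suitable $T,\varepsilon>0$, the function $v-\varepsilon/(T-t)$ has a positive maximum on $\{t<T\}$, attained on a compact subset of $\{v>0\}$. Replace $v$ by a fine mollification. There is still a local maximum near that set, and there $Hv\ge\varepsilon/(T-t)^2>0$, a contradiction. ∎

**Lemma 2.** (i) If $w_\theta\ge0$, then $w_\theta\ge w^*$.

(ii) If a Borel function $r$ satisfies (F) $\mu$-a.e., then $w_r\ge w^*$, and $r\ge r^*$ $\mu$-a.e. Here $\mu$ may have atoms.

*Proof.* (i) The set $\{w^*>w_\theta\}$ misses $R^*$, so $H(w^*-w_\theta)=-\bar\theta\le0$ there. Apply Lemma 1.

(ii) For $\mu$-a.e. $x$ we have $w_r(t,x)>0$ for all $t<r(x)$. By (2), $Hw_r=0$ on $\{w_r<0\}$. Lemma 1 gives $w_r\ge0$, and (i) gives $w_r\ge w^*$. So every zero of $w_r$ lies in $R^*$. ∎

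For $\lambda>0$ and a finite signed measure $\eta$ on $[0,\infty)\times\mathbb R$, put
$$k_\lambda(t,x)=\lambda\int_0^\infty e^{-\lambda h}\big[g(t+h,x)-g(t,x)\big]\,dh,\qquad \mathcal E_\lambda(\eta)=\int(k_\lambda*\eta)\,d\eta .$$
Here $*$ is space-time convolution. Let $\hat\eta(\omega,\xi)$ be the Fourier transform of $\eta$.

**Lemma 3 (energy principle).** If $\eta\ne0$, then $\mathcal E_\lambda(\eta)>0$. Moreover,
$$\liminf_{\lambda\downarrow0}\mathcal E_\lambda(\eta)\ge\frac1{2\pi}\int\frac{|\hat\eta(0,\xi)|^2}{\xi^2}\,d\xi .$$

*Proof.* We have $k_\lambda(t,x)=\int_0^\infty e^{-\lambda h}p(t+h,x)\,dh$. Its Fourier transform in $x$ is $e^{-\xi^2t/2}/(\lambda+\xi^2/2)$ for $t\ge0$, and $e^{-\lambda|t|}/(\lambda+\xi^2/2)$ for $t\le0$. In particular, $k_\lambda$ is bounded and continuous. Symmetrising the kernel gives
$$\mathcal E_\lambda(\eta)=\frac1{4\pi}\int\frac{Q(\xi^2/2,\xi)+Q(\lambda,\xi)}{\lambda+\xi^2/2}\,d\xi,$$
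where, for $c>0$,
$$Q(c,\xi)=\iint e^{-c|t-s|+i\xi(x-y)}\,\eta(dt,dx)\,\eta(ds,dy)=\int\frac{c\,|\hat\eta(\omega,\xi)|^2}{\pi(c^2+\omega^2)}\,d\omega\ge0 .$$
Thus $\mathcal E_\lambda(\eta)\ge0$, with equality only if $\hat\eta=0$. Since $Q(\lambda,\xi)\to|\hat\eta(0,\xi)|^2$ as $\lambda\downarrow0$, Fatou's lemma gives the second claim. ∎

## 3. Proofs of Theorems 1 and 2

**Proposition 4.** Let $R=R(r)$ be a barrier. Let $\theta$ be carried by $R$, with space marginal at most $\mu$. If $w_\theta=0$ on $R$, then $\theta=\theta^*$, and $r=r^*$ on $\{U>0\}$.

*Proof.* *Step 1: $\theta$ is the hitting law of $R$.* Let $\sigma$ be the hitting time of $R$, which is finite by recurrence. Put $\eta=\theta-\theta^\sigma$, so that $g*\eta=w_\theta-w_{\theta^\sigma}$.

Fix $(t,x)\in R$. The stopped path gains no local time at $x$ after time $t$. By (3) and the hypothesis, $(g*\eta)(t+h,x)$ is constant in $h\ge0$. Hence $k_1*\eta=0$ on $R$. Since $R$ carries $\eta$, we get $\mathcal E_1(\eta)=0$. By Lemma 3, $\theta=\theta^\sigma$. In particular $\theta$ has mass one, so $B_\sigma\sim\mu$.

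*Step 2: $\theta=\theta^*$.* Take $(t_0,x_0)\in R$. By (3),
$$\mathbb E|B_{t\wedge\sigma}-x_0|=\mathbb E|B_\sigma-x_0|\qquad(t\ge t_0).$$
Scheffé's lemma gives $B_{t\wedge\sigma}\to B_\sigma$ in $L^1$. By (3) again, $w_\theta(t,x)$ decreases to $0$ as $t\to\infty$. So $w_\theta\ge0$, and $w_\theta\ge w^*$ by Lemma 2.

The set $\{w_\theta>w^*\}$ misses $R$, so $H(w_\theta-w^*)\le0$ there. Lemma 1 gives $w_\theta=w^*$. Thus $R\subset R^*$ and $g*(\theta-\theta^*)=0$. By Lemma 3, $\theta=\theta^*$.

*Step 3: the barriers agree.* We know that $r\ge r^*$. Suppose $U(x)>0$ and $t:=r^*(x)<r(x)$. Then $t>0$, and some open rectangle around $(t,x)$ misses $R$. In it, $w^*-\Phi_\mu$ solves the heat equation, by (2). Hence $-\partial_tw^*$ is a smooth nonnegative solution there.

This solution vanishes at $(s,x)$ for $s>t$. By the strong maximum principle, it also vanishes at earlier times in the rectangle. So $w^*(s,x)=0$ for some $s<t$, contradicting $t=r^*(x)$. ∎

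Both proofs below first extend the equation from the boundary of the barrier to its interior. This step follows Peskir [P] and [GMO].

**Proof of Theorem 1.** The law $\theta^*$ is carried by $\partial R^*$, and $w^*$ vanishes there.

Conversely, suppose $w_\theta=0$ on $\partial R$, where $R=R(r)$. If $(t,x)$ is interior to $R$, so is $(s,x)$ for every $s>t$. As $\theta$ is carried by $\partial R$, the measure $Hw_\theta=-\theta((t,\infty)\times dx)\,dt$ vanishes in the interior of $R$. Lemma 1, applied to the continuous functions $\pm w_\theta\mathbf 1_R$, gives $w_\theta=0$ on $R$. Proposition 4 and regularity give $(r,\theta)=(r^*,\theta^*)$.

For the last claim, note that $\tau\ge r^*(B_\tau)$. If the inequality is strict, (C) shows that $B_\tau$ is an endpoint of a component of $\{r^*>q\}$ for some rational $q$. There are countably many such points. Hence $\tau=r^*(B_\tau)$ a.s. on the event that $B_\tau$ is not an atom of $\mu$. ∎

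**Proof of Theorem 2.** (a) By Theorem 1, $\theta^*=\theta_{r^*}$, so $w_{r^*}=w^*$. Since $R^*=\{w^*=0\}$, both (E) and (F) hold.

For the intermediate value property we use the fact that jumps create atoms, as in [GMO, Lemma 1]. Suppose that $r^*(a)<c<r^*(b)$ and that $r^*$ omits the value $c$ between $a$ and $b$. By symmetry assume $a<b$. Let
$$x_0=\max\{x\in[a,b]:r^*(x)\le c\}.$$
Then $r^*(x_0)<c$, and $x_0$ is the left endpoint of the component $I$ of $\{r^*>c\}$ containing $b$.

Since $w^*(c,b)>0$, the path visits $b$ during $[c,\tau)$ with positive probability. By (C), $\mathbb P(\tau>c,B_c\in I)>0$. By path continuity, $\mathbb P(\tau>s,B_s\in I)>0$ for some $s\in(r^*(x_0),c)$. From there, with positive probability, $B$ leaves $I$ through $x_0$ before time $c$. In that case $B_\tau=x_0$. So $\mu$ has an atom, a contradiction.

(b) Let $\Gamma$ be the closure of $\{(r(x),x):r(x)<\infty\}$, and let $R$ be the closure of $\{t\ge r(x)\}$. Then $R$ is the barrier of the lower semicontinuous envelope of $r$. By continuity, $w_r=0$ on $\Gamma$.

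Take a point of $R\setminus\Gamma$ and an open rectangle $J\times I$ around it which misses $\Gamma$. The set $r(I)$ is an interval disjoint from $J$, so it lies entirely below or entirely above $J$. It lies below, because the rectangle meets $\{t\ge r(x)\}$. Thus $t>r(x)$ throughout the rectangle.

It follows that $\partial R\subset\Gamma$ and, by (2), that $Hw_r=0$ on the open set $R\setminus\Gamma$. Lemma 1 applied to $\pm w_r\mathbf 1_R$ gives $w_r=0$ on $R$. Proposition 4 now identifies the envelope and gives $\theta_r=\theta^*=\theta_{r^*}$. Hence $r=r^*$ $\mu$-a.e.

(c) Lemma 2 gives $w_r\ge w^*$, and $r\ge r^*$ $\mu$-a.e. As $g$ is nondecreasing in time, the second inequality gives $w_r\le w_{r^*}=w^*$. So $w_r=w^*$, whose first zero at $x$ is $r^*(x)$. ∎

## 4. A spurious solution: proof of Theorem 3

We construct intervals $I_n$ which accumulate at a point from alternating sides. The value of $r$ on $I_n$ will be a late root of the equation, created by the mass on $I_{n+1}$.

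Put $N_t(x)=|x|+g(t,x)$. This is the function $\Phi$ of the normal law $\mathcal N(0,t)$, and $\partial_tN_t=\frac12N_t''=p$. We use the elementary facts
$$g(\ell^2t,\ell x)=\ell g(t,x),\qquad \tfrac13\le p\le\tfrac12\ \text{ on }[1,1.1]\times[-0.1,0.1],$$
$$p(s-1,x)\le\sqrt2\,p(s,x)\quad(s\ge2).\tag{4}$$

Fix $K\ge4$ with $Kg(\frac12,2)\ge8$. Since $g(\alpha,\frac12)=o(\alpha)$ as $\alpha\downarrow0$, we can fix $\alpha\in(0,1)$ with $2Kg(\alpha,\frac12)\le\alpha/6$. Below, $\delta>0$ is sufficiently small, and unspecified limits are taken as $\delta\to0$.

### Step 1: the target measure

Let $T=25/9$. By (4),
$$\mu^0=\tfrac12\delta_0+\big(p(T,x)-\tfrac12p(T-1,x)\big)\,dx$$
is a probability measure. We have $\Phi^0:=\Phi_{\mu^0}=N_T-\frac12g(T-1,\cdot)$. Since $\sqrt T-\frac12\sqrt{T-1}=1$, we get $\Phi^0(0)=N_1(0)$. The one-sided slopes of $\Phi^0$ at $0$ are $\pm\frac12$. Hence there is $t_0>1$ with $N_{t_0}(\pm\delta)=\Phi^0(\pm\delta)$, and $t_0\to1$.

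For $n\ge0$ put
$$\ell_n=\frac{2\delta K^{-n}}{1+1/K},\qquad c=\delta-\ell_0,\qquad x_n=c+(-1)^n\ell_n .$$
Thus $x_0=\delta$ and $x_1=-\delta$. Let $\Phi^1=\Phi^0$ outside $[-\delta,\delta]$. Inside, let $\Phi^1$ be the linear interpolant of $N_{t_0}$ with nodes $c,x_0,x_1,\dots$.

The inner slopes are $O(\delta)$ and the outer slopes at $\pm\delta$ tend to $\pm\frac12$, so $\Phi^1$ is convex. It is differentiable at $c$. Therefore $\Phi^1=\Phi_{\mu^1}$ for a centred probability measure
$$\mu^1=\mu^0|_{\{|x|>\delta\}}+\sum_nM_n\delta_{x_n},\qquad M_0,M_1\to\tfrac14 .$$
For $n\ge2$, $M_n$ is the integral of $p(t_0,\cdot)$ against the tent function with height one at $x_n$ and zeros at $x_{n\pm2}$. The tent has area $\frac12K^2\ell_n(1-K^{-4})$, so
$$K^2\ell_n/7\le M_n\le K^2\ell_n/4 .$$

Let $I_n=[x_n-h_n,x_n+h_n]$, where
$$h_0=h_1=\frac{\alpha\ell_1^2}{18},\qquad h_n=\frac{\alpha\ell_n}{12K^2}\quad(n\ge2).$$
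Since $h_n\le\ell_n/8$ and $K\ge4$,
$$\ell_n/2\le|x-y|\le2\ell_n\qquad(x\in I_n,\ y\in I_k,\ k>n).\tag{5}$$
Obtain $\mu^2$ from $\mu^1$ by spreading each atom uniformly over its interval $I_n$. Our target is
$$\mu=(1-\delta)\mu^2+\delta\,\mathcal N(0,t_0).$$
It is centred. Its density is at least $\delta p(t_0,\cdot)$, and is bounded because $\sup_nM_n/h_n<\infty$. Also,
$$\mu(I_n)\ge K^2\ell_n/8\quad(n\ge1),\qquad \mu(I_n)\le K^2\ell_n\quad(n\ge2).\tag{6}$$

Write $\bar n=\max(n,1)$. We claim that
$$\Phi_\mu(c)=N_{t_0}(c),\qquad|\Phi_\mu-N_{t_0}|\le\alpha\ell_{\bar n}^2/6\quad\text{on }I_n.\tag{7}$$
Indeed, spreading the $n$th atom changes $\Phi^1$ only on $I_n$, and by at most $M_nh_n$. The function $\Phi^1-N_{t_0}$ vanishes at $x_n$ and is $2$-Lipschitz. For $n\le1$ this gives the bound $3h_n$. For $n\ge2$ it is $K^2\ell_n$-Lipschitz between $x_{n+2}$ and $x_{n-2}$, because $0\le N_{t_0}''\le1$. This gives the bound $2K^2\ell_nh_n$, and (7) follows.

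### Step 2: a solution on the intervals

Let $A$ be the compact set $\{c\}\cup\bigcup_nI_n$. Put
$$a_n=t_0+\alpha\ell_{\bar n}^2,\qquad b_n=t_0+\ell_n^2 .$$
Let $\mathcal F$ be the set of Borel functions $f$ on $A$ with $f(c)=t_0$ and $f(I_n)\subset[a_n,b_n]$ for all $n$. For $f\in\mathcal F$ define
$$v_f(t,x)=\Phi_\mu(x)-N_t(x)+\int_Ag(t-f(y),x-y)\,\mu(dy).$$

Let $x\in I_n$. At time $a_n$ only the intervals $I_k$ with $k>\bar n$ contribute to the integral. By (6), their total mass is at most $2K\ell_{\bar n}$. By (5) and (7),
$$v_f(a_n,x)\le\ell_{\bar n}^2\Big(\frac\alpha6-\frac\alpha3+2Kg(\alpha,\tfrac12)\Big)\le0 .$$
At time $b_n$ keep only the contribution of $I_{n+1}$. Since $b_n-b_{n+1}\ge\ell_n^2/2$,
$$v_f(b_n,x)\ge\ell_n^2\Big(-\frac16-\frac12+\frac K8\,g(\tfrac12,2)\Big)>0 .$$

We may therefore define $\Lambda:\mathcal F\to\mathcal F$ by $\Lambda f(c)=t_0$ and
$$\Lambda f(x)=\min\{t\in[a_n,b_n]:v_f(t,x)\ge0\},\qquad x\in I_n .$$
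As $v_f$ is continuous, $\Lambda f$ is lower semicontinuous on $A$, and $v_f(\Lambda f(x),x)=0$. At $x=c$ this equality is (7). Increasing $f$ decreases $v_f$, so $\Lambda$ preserves order.

Start from the least element $f_0$ of $\mathcal F$. The iterates $f_j=\Lambda^jf_0$ increase to a lower semicontinuous $f\in\mathcal F$. Since $|g(t,x)-g(s,x)|\le|t-s|^{1/2}$, we have $v_{f_j}\to v_f$ uniformly as $j\to\infty$. Hence
$$v_f(f(x),x)=0\qquad(x\in A).\tag{8}$$

### Step 3: completion after time 2

Put
$$m(x)=p(2,x)-\int_Ap(2-f(y),x-y)\,\mu(dy).$$
As $\delta\to0$, the set $A$ shrinks to $\{0\}$, $\mu(A)\to\frac12$, and $f\to1$ uniformly. Moreover,
$$\sup_x\frac{p(2-s,x-y)}{p(2,x)}=\sqrt{\frac2{2-s}}\;e^{y^2/(2s)},$$
which tends to $\sqrt2$ as $(s,y)\to(1,0)$. So $m>0$ for small $\delta$.

We also have $v_f(2,\cdot)>0$ for small $\delta$. For $|x|\ge1$,
$$v_f(2,x)\ge\tfrac14g(T,x)-g(2,x),$$
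which is positive outside a compact set independent of $\delta$. On that compact set, $v_f(2,\cdot)$ converges uniformly to
$$\Phi^0-N_2+\tfrac12g(1,\cdot)=\int_2^T\big(p(s,\cdot)-\tfrac12p(s-1,\cdot)\big)\,ds,$$
which is positive by (4).

The measures $\nu'=m\,dx$ and $\mu'=\mu|_{A^c}$ have the same mass, and direct integration gives $\Phi_{\mu'}-\Phi_{\nu'}=v_f(2,\cdot)>0$. After normalisation they are therefore in convex order. Let $r'$ be their Root barrier function. It is finite on the open set $A^c$, by [BB]. Define
$$r=f\ \text{ on }A,\qquad r=2+r'\ \text{ on }A^c .$$
This function is finite. It is lower semicontinuous, because $A$ is closed and $f<3/2$. It is regular, because $U>0$ everywhere.

For $t\le2$ we have $w_r=v_f$, so (8) gives (E) on $A$. For $t\ge0$, the Chapman–Kolmogorov identity gives
$$w_r(2+t,x)=v_f(2,x)-\int g(t,x-y)\,\nu'(dy)+\int g(t-r'(y),x-y)\,\mu'(dy).$$
By Theorem 2(a) for the normalised pair, this vanishes at $t=r'(x)$. So (E) holds on $A^c$ too.

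Finally, $r^*$ is continuous by [BB]. But $r<3/2$ on $A$ and $r\ge2$ on $A^c$, and both sets contain intervals. Hence $r$ is not Lebesgue-a.e. equal to any continuous function. Since $\mu$ has a positive density, $\mu(r\ne r^*)>0$. ∎

## 5. A convergent scheme: proof of Theorem 4

We first prove two estimates on Root's embedding. The first is a quantitative form of [GMO, Lemma 1].

**Proposition 5.** Suppose that $\mu$ is carried by an interval $J$ of length $D$, and that its atoms have mass at most $a\in(0,1]$. Then
$$\mathbb E[\tau-r^*(B_\tau)]\le4D^2a\log_2(4/a).$$

*Proof.* Outside $J$ we have $U=0$, so $r^*=0$ there. For $0\le t<r^*(x)$, let $I_t(x)$ be the component of $\{r^*>t\}$ containing $x$. Let $\ell_t(x)\le D$ be its length, and put $M_t(x)=\mathbb P(\tau>t,B_t\in I_t(x))$.

By (C), this component contributes at most $\min(2a,M_t(x))$ to $\mathbb P(r^*(B_\tau)\le t<\tau)$. Summing over components and integrating in $t$,
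$$\mathbb E[\tau-r^*(B_\tau)]\le\int_J\int_0^{r^*(x)}\frac{\min(2a,M_t(x))}{\ell_t(x)}\,dt\,dx.\tag{9}$$

Fix $x$, and suppose $\ell_s(x)\le\ell$. For $t\ge s$, the event defining $M_t(x)$ forces $B$ to stay in $I_s(x)$ during $[s,t]$. The mean exit time from this interval is at most $\ell^2/4$. Markov's inequality and the Markov property give
$$M_t(x)\le2^{-\lfloor2(t-s)/\ell^2\rfloor}.$$
So the interval of times with $\ell/2<\ell_t(x)\le\ell$ contributes at most
$$\frac2\ell\cdot\frac{\ell^2}2\sum_{k\ge0}\min(2a,2^{-k})\le2\ell a\log_2(4/a)$$
to the inner integral in (9). Sum over $\ell=2^{-j}D$, $j\ge0$, and integrate over $J$. ∎

**Proposition 6 (stability).** Let $\mu,\mu'\succeq\nu$ be carried by an interval $J$ of length $D$. Their Root times, for the same Brownian motion, satisfy
$$\mathbb E|\tau-\tau'|\le2D^{3/2}\|\Phi_\mu-\Phi_{\mu'}\|_\infty^{1/2}.$$

*Proof.* Let $\varepsilon=\|\Phi_\mu-\Phi_{\mu'}\|_\infty$, and let $w'$ be the analogue of $w^*$ for $\mu'$. Consider
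$$v=(w^*-\Phi_\mu)-(w'-\Phi_{\mu'})-\varepsilon .$$
On $\{v>0\}$ we have $w^*>0$, so $Hv\le0$ there by (2). Lemma 1 gives $v\le0$, hence $w^*\le w'+2\varepsilon$.

As in Loynes's uniqueness argument [L], put $\sigma=\tau\wedge\tau'$. One of $w^*,w'$ vanishes at $(\sigma,B_\sigma)$, so $w^*(\sigma,B_\sigma)\le2\varepsilon$.

Let $\eta=\theta^\sigma-\theta^*$. By (3),
$$(g*\eta)(t,x)=\mathbb E[L^x_{t\wedge\tau}-L^x_{t\wedge\sigma}].$$
This is nondecreasing in $t$, and its increase after time $t$ is at most $w^*(t,x)$. Thus $0\le k_\lambda*\eta\le w^*$ on $\{t\ge0\}$, and
$$\mathcal E_\lambda(\eta)\le\int w^*\,d\theta^\sigma\le2\varepsilon .$$

Put $F(x)=\mathbb P(B_\sigma\le x)-\mathbb P(B_\tau\le x)$, which vanishes outside $J$. Lemma 3 and Plancherel's theorem give $\int F^2\le2\varepsilon$. With $c$ the midpoint of $J$,
$$\mathbb E[\tau-\sigma]=\mathbb E(B_\tau-c)^2-\mathbb E(B_\sigma-c)^2=\int_J2(x-c)F(x)\,dx\le\Big(\frac{D^3}3\Big)^{1/2}(2\varepsilon)^{1/2}.$$
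Add the same bound for $\mathbb E[\tau'-\sigma]$. ∎

### The scheme

*Discretisation.* Take the grid formed by $n+1$ equally spaced points spanning the interval which carries $\mu$, together with the $j/n$-quantiles of $\mu$ for $0<j<n$. It has at most $2n$ points. Each open cell has length at most $D/n$ and mass at most $1/n$.

Move the mass of each cell to its endpoints, preserving its mean. Then split each resulting atom, of mass $b$ say, into $\lceil nb\rceil$ equal atoms. Place these symmetrically about it, within distance $D/(2n^2)$, keeping all locations distinct.

Each of the two operations increases $\Phi$, by at most $D/(2n^2)$. We obtain $\tilde\mu=\sum_{i=1}^Na_i\delta_{x_i}\succeq\mu$ with
$$N\le3n,\qquad a_i\le1/n,\qquad\|\Phi_{\tilde\mu}-\Phi_\mu\|_\infty\le D/n^2 .$$
Both $\mu$ and $\tilde\mu$ are carried by one interval of length $2D$. Put $\tilde U=\Phi_{\tilde\mu}-\Phi_\nu$.

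*Recursion.* Start with $S=\emptyset$, and repeat the following step $N$ times. For $i\notin S$ put
$$W_i(t)=\tilde U(x_i)-\int g(t,x_i-y)\,\nu(dy)+\sum_{j\in S}a_j\,g(t-r_j,x_i-x_j).$$
Choose $i\notin S$ for which the first zero of $W_i$ in $[0,\infty)$ is earliest. Call this zero $r_i$, and add $i$ to $S$.

The output is the law $\sum_ia_i\delta_{(r_i,x_i)}$.

### Error estimate

The zeros exist: $W_i(0)\ge0$, and $W_i(t)\to-\infty$ because $\sum_{j\in S}a_j<1$. The term added at time $r_i$ vanishes on $[0,r_i]$. So the selected times are nondecreasing, and the function $\rho(x_i)=r_i$ satisfies (F) for $(\nu,\tilde\mu)$ at every $x_i$.

Let $\tilde r$ and $\tilde\tau$ be Root's barrier function and stopping time for $(\nu,\tilde\mu)$. Put $X=B_{\tilde\tau}$ and $T=\rho(X)$. Then $(T,X)$ has the output law. Lemma 2(ii), applied to $(\nu,\tilde\mu)$, gives $T\ge\tilde r(X)$ and $w_\rho\ge0$. For $t\ge\max_ir_i$,
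$$0\le\int w_\rho(t,x)\,dx=\int\tilde U\,dx-t+\sum_ia_i(t-r_i)=\mathbb E\tilde\tau-\mathbb ET,$$
where $\int\tilde U\,dx=\mathbb E\tilde\tau$ by the occupation formula. By Proposition 5,
$$\mathbb E|T-\tilde\tau|\le\mathbb E[T-\tilde r(X)]+\mathbb E[\tilde\tau-\tilde r(X)]\le2\,\mathbb E[\tilde\tau-\tilde r(X)]\le32D^2\frac{\log_2(4n)}n .$$
By Itô's isometry and Proposition 6,
$$\mathbb E|X-B_\tau|^2=\mathbb E|\tilde\tau-\tau|\le6D^2/n .$$
The total error is at most $D^2(32\log_2(4n)+12)/n$, which gives the stated bound.

For the lower bound take $\nu=\delta_0$ and $\mu=\frac12(\delta_{-1}+\delta_1)$. Then $\tau$ is the exit time from $(-1,1)$, whose density is bounded by a constant $C$. If $T$ takes at most $3n$ values, then $\mathbb P(|T-\tau|\le1/(12Cn))\le\frac12$. Hence $\mathbb E|T-\tau|\ge1/(24Cn)$. ∎

## 6. Higher dimensions

Let $d\ge3$. Define $p$ and $g$ on $\mathbb R^d$ as before, and put $G=g(\infty,\cdot)$ and $G\mu(x)=\int G(x-y)\,\mu(dy)$. Let $\nu,\mu$ be probability measures with $G\mu\le G\nu$, and assume that $\mu$ has a bounded density.

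By [GOZ, Theorem 3.6], the set
$$R^*=\{(t,x):\mathbb E\,G(x-B_{t\wedge\tau})=G\mu(x)\}$$
is a Root barrier whose hitting time $\tau$ satisfies $B_\tau\sim\mu$. Let $r^*(x)=\inf\{t:(t,x)\in R^*\}$. Define
$$w_\theta(t,x)=\int_t^\infty\!\!\int p(s,x-y)\,\nu(dy)\,ds-G\mu(x)+(g*\theta)(t,x).$$
Where $G\nu$ is finite, this is the earlier formula with $U=G\nu-G\mu$. Define $\theta^*$, $w^*$, $w_r$ and (F) as before.

**Theorem 5.** The function $r^*$ satisfies (F) everywhere. In particular, $w_{r^*}(r^*(x),x)=0$ whenever $r^*(x)<\infty$. Any Borel function which satisfies (F) $\mu$-a.e. equals $r^*$ wherever it satisfies (F).

*Proof.* Since $\mu$ has a bounded integrable density, $G\mu$ is continuous and vanishes at infinity. Suppose $\theta$ has space marginal at most $\mu$. Then $0\le g*\theta\le G\mu$, and $g*\theta=0$ at $t=0$. It is continuous: the kernel $g(t,x)-g(t\wedge\varepsilon,x)$ is bounded and continuous, and the remainder contributes at most $\varepsilon\|d\mu/dx\|_\infty$.

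The first term of $w_\theta$ solves the heat equation for $t>0$ and increases to $G\nu$ as $t\downarrow0$. So $w_\theta$ is lower semicontinuous, its negative part is continuous and zero at $t=0$, and (2) holds.

The strong Markov property gives $w^*(t,x)=\mathbb E\,G(x-B_{t\wedge\tau})-G\mu(x)$. As $G$ is superharmonic, this is nonnegative and nonincreasing in $t$. Thus $R^*=\{w^*=0\}$ is closed, and it carries $\theta^*$.

By (2), $Hw^*$ is a bounded function. Parabolic regularity gives $\partial_tw^*,D_x^2w^*\in L^2_{\rm loc}$ in $\{t>0\}$. These derivatives vanish a.e. on the level set $\{w^*=0\}$. Therefore
$$0=-\int_{R^*\cap\{t>0\}}Hw^*\,dt\,dx=\mathbb E[\tau-r^*(B_\tau)].$$
Hence $\theta^*=\theta_{r^*}$, and $r^*$ satisfies (F).

The proofs of Lemma 2 and Theorem 2(c) use Lemma 1 only for the negative part of $w_r$ and for $w^*-w_r=g*(\theta^*-\theta_r)$. Both are continuous, and both vanish at $t=0$ and at spatial infinity. So those proofs apply unchanged and give uniqueness. ∎
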